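\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Bignorm}[1]{\Bigl\lVert#1\Bigr\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
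\newcommand{\twoc}{2^{\mathfrak c}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Operator ideals on $\ell_p$-sums]
{Closed operator ideals\\ on $\ell_p$-sums of Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<\infty$. We prove that an $\ell_p$-sum of finite-dimensional spaces with 1-unconditional bases either is isomorphic to $\ell_p$ or carries exactly $\twoc$ closed operator ideals. The same alternative holds for every subspace of $\ell_p$ with an unconditional basis and, if $p\ne2$, for every separable Banach lattice which is isomorphic to its own $\ell_p$-sum.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ideals}
For which Banach spaces $X$ can one list the closed two-sided ideals of the algebra $L(X)$ of bounded operators? When Kami\'nska, Popov, Spinu, Tcaciuc, and Troitsky~\cite{KPSTT} took up this problem for the Lorentz sequence spaces $d_{w,p}$, the separable examples they could name were $\ell_p$ and $c_0$ \cite{Calk,GMF}, the $c_0$-sum and the $\ell_1$-sum of the spaces $\ell_2^n$ \cite{LLR,LSZ}, and the space of Argyros and Haydon~\cite{AH}. More spaces of the last kind have since been built for the purpose.

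For the familiar spaces, the later results point in the opposite direction. There are at least continuum many closed operator ideals on $\ell_p\oplus\ell_r$, $1<p<r<\infty$~\cite{SZ}, on $L_1$~\cite{JPS}, on the Tsirelson and Schreier spaces~\cite{BKL}, and on certain Lorentz sequence spaces~\cite{W1}. If $X$ is separable then $L(X)$ has cardinality $\mathfrak c$, so it has at most $\twoc$ closed ideals. Johnson and Schechtman~\cite{JS} showed that this bound is attained for $L_p$, $1<p\ne2<\infty$. Freeman, Schlumprecht, and Zs\'ak~\cite{FSZ2} found sufficient conditions for it to be attained, and verified them for $\ell_p\oplus\ell_r$ and for some other direct sums; see also~\cite{MP}.

Apart from the Argyros--Haydon space, all the spaces on the short list above are $\ell_p$- or $c_0$-sums of finite-dimensional spaces with 1-unconditional bases. It is natural to look for further examples among such sums. We show that in the reflexive range there are none: whatever the summands are, the sum is either isomorphic to $\ell_p$ or has as many closed operator ideals as a separable space can have. The ideals of~\cite{FSZ2} consist of strictly singular operators, and those of~\cite{JS} come from the infinite-dimensional Rosenthal spaces. Neither source is available here. In fact, every strictly singular operator on such a sum is compact \cite[Corollary~3.8]{LLR}.

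\subsection{Factorization through $\ell_p$}
All spaces are real, $1<p<\infty$, and $q$ is the exponent conjugate to~$p$. We write $(\bigoplus X_n)_p$ for the $\ell_p$-sum of a sequence of non-zero spaces, and $\ell_p(X)$ if they all equal~$X$. As in~\cite{KPSTT}, $J^{\ell_p}$ is the ideal of operators factoring through $\ell_p$, while $\mathcal K$ and $\mathcal{SS}$ are the ideals of compact and of strictly singular operators. Put
$$
\gamma_p(T)=\inf\bigl\{\norm A\norm B:\ T=BA\text{ is a factorization through }\ell_p\bigr\}
$$
and $\gamma_p(E)=\gamma_p(\id_E)$. This is an ideal norm, it is finite on finite-rank operators, and $\gamma_p(\bigoplus T_j)=\sup_j\gamma_p(T_j)$ for a diagonal operator between $\ell_p$-sums. Infinite-dimensional complemented subspaces of $\ell_p$ are isomorphic to $\ell_p$ \cite[Theorem~2.a.3]{LT1}. Therefore, for finite-dimensional $E_n$, the space $(\bigoplus E_n)_p$ is isomorphic to $\ell_p$ if and only if $\sup_n\gamma_p(E_n)<\infty$.

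We will use Rosenthal's inequalities~\cite{Ros}. Let $\delta_s$ be $\{0,1\}$-valued random variables with mean $t$ and let $\eps_s$ be random signs, all independent. There is a constant $c_p$ such that, for every finite scalar sequence $a=(a_s)$,
\begin{align}
\Bignorm{\sum\delta_s\abs{a_s}}_{L_p}&\le c_p\bigl(t^{1/p}\norm a_{\ell_p}+t\norm a_{\ell_1}\bigr),\label{ros1}\\
\Bignorm{\sum\eps_s\delta_sa_s}_{L_p}&\le c_p\bigl(t^{1/p}\norm a_{\ell_p}+t^{1/2}\norm a_{\ell_2}\bigr)\quad\text{if }p\ge2.\label{ros2}
\end{align}
For $t=1$, \eqref{ros2} gives Khintchine's inequality with constant $2c_p$.

\subsection{Lattices}
We refer to~\cite{LT2} for Banach lattices. By a \term{finite lattice} we mean a finite-dimensional space $E$ with a normalized 1-unconditional basis $(e_v)_{v\in V}$. Elements of $E$ and of $E^*$ are viewed as functions on $V$, and they are \term{disjoint} if their supports are.

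The \term{class} generated by a sequence $(E_n)$ of finite lattices is the collection $\cE$ of all finite $\ell_p$-sums of the spaces $E_n$, with repetitions allowed. The duals of its members form a class $\cE^*$ with respect to the exponent~$q$. Points of finite probability spaces will always have positive mass. If $\Omega$ is such a space and $E\in\cE$, then $L_p(\Omega;E)$ is lattice isometric to a member of $\cE$, and we regard it as one. Its dual is $L_q(\Omega;E^*)$.

A class has a \term{uniform lower $p$-estimate} if there is $M$ such that $(\sum\norm{x_i}^p)^{1/p}\le M\norm{\sum x_i}$ for all disjoint vectors $x_i$ in any of its members.

At one point we will need the following consequence of Pisier's theorem on holomorphic semigroups. Recall that superreflexive spaces are $K$-convex.

\begin{theorem}[{\cite{Pis}; see also \cite[Theorem~7]{Arh}}]\label{pisier}
Let $Y$ be a $K$-convex space. There is $K\ge1$, depending only on an upper bound for the $K$-convexity constant of $Y$, such that
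$$
\Bignorm{\sum_v(\id_Y-P_v)\prod_{u\ne v}P_u}\le K
$$
for every finite family $(P_v)$ of commuting contractive projections on~$Y$.
\end{theorem}

\subsection{Outline of the results}
Let $X$ be an $\ell_p$-sum of finite-dimensional spaces. Then
$$
\{0\}\subsetneq\mathcal K=\mathcal{SS}\subsetneq\overline{J^{\ell_p}}\subseteq L(X),
$$
and any other closed ideal lies in the last interval \cite[Corollary~3.8]{LLR}. Our main result determines the size of this interval when the summands are lattices.

\begin{thmA}
Let $1<p<\infty$, and let $X$ be an $\ell_p$-sum of finite-dimensional spaces with 1-unconditional bases. If $X$ is not isomorphic to $\ell_p$, then $L(X)$ has exactly $\twoc$ closed ideals containing $J^{\ell_p}$.
\end{thmA}

This leads to a statement about infinite-dimensional summands.

\begin{thmB}
Let $1<p<\infty$ and $X=(\bigoplus X_n)_p$. Suppose that every $X_n$ has a 1-unconditional basis, or that $p\ne2$ and every $X_n$ is a separable Banach lattice. If $L(X)$ has fewer than $\twoc$ closed ideals, then $(\bigoplus_{n\ge n_0}X_n)_p$ is isomorphic to $\ell_p$ for some~$n_0$.
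\end{thmB}

Consequently, the number of closed ideals, including the two trivial ones, is either $3$ or $\twoc$ for every infinite-dimensional space with an unconditional basis which is isomorphic to its $\ell_p$-sum, or embeds into $\ell_p$, or embeds into $L_p$ with $p\ge2$ (Corollaries \ref{pelcz}--\ref{sub-Lp}). We also give an application to $d_{w,p}$ (Corollary~\ref{lorentz}).

In Section~\ref{sec-local} we reduce Theorem~A to a finite-dimensional problem: to find operators which almost factor through $\ell_p$ on every $n$-dimensional subspace, and yet are far from all operators that factor well. We solve it by three constructions. Section~\ref{sec-sampling} covers the lattices for which a lower estimate fails. In the presence of a lower $p$-estimate, a random restriction of coordinates works, provided that certain constants $\lambda(m)$ stay bounded (Section~\ref{sec-restriction}). In Section~\ref{sec-unbounded} we show that if these constants are unbounded, then their extremal vectors produce the required operators. The cases are put together in Section~\ref{sec-main}.

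\section{Operators locally factorable through $\ell_p$}\label{sec-local}

We call $X$ \term{$p$-rich} if $L(X)$ has at least $\twoc$ closed ideals containing $J^{\ell_p}$. Taking adjoints, we see that a reflexive space is $p$-rich if and only if its dual is $q$-rich.

\begin{lemma}\label{complemented}
Let $Z$ be isomorphic to a complemented subspace of~$X$. The map which sends a closed ideal $J$ of $L(Z)$ to the closed ideal
$$
\widetilde J=\{T\in L(X):\ BTA\in J\text{ for all }A\in L(Z,X),\ B\in L(X,Z)\}
$$
is injective. In particular, if $Z$ is $p$-rich then so is~$X$.
\end{lemma}

\begin{proof}
Write $\id_Z=B_0A_0$ with $A_0\in L(Z,X)$ and $B_0\in L(X,Z)$. An operator $S\in L(Z)$ belongs to $J$ if and only if $A_0SB_0\in\widetilde J$. If $J$ contains the operators factoring through $\ell_p$, then so does $\widetilde J$.
\end{proof}

Let $F_k$ be finite-dimensional and let $T_k\in L(F_k)$ be uniformly bounded. Denote by $\widehat T_k$ the operator $\id_{\ell_p}\oplus\bigoplus_{j\ne k}T_j$ on $\ell_p\oplus_p(\bigoplus_{j\ne k}F_j)_p$. We say that $(T_k)$ is \term{independent} if there is $c>0$ such that, for every $a>0$ and all sufficiently large $k$,
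$$
\Bignorm{T_k-\sum_iB_i\widehat T_kA_i}\ge c
\quad\text{for all finite sums with }\sum_i\norm{A_i}\norm{B_i}\le a.
$$
The next lemma is the counting argument of \cite{JS} and~\cite{FSZ2}.

\begin{lemma}\label{counting}
If $(T_k)$ is independent, then $(\bigoplus F_k)_p$ is $p$-rich.
\end{lemma}

\begin{proof}
For $M\subseteq\mathbb N$, let $T_M$ be the diagonal operator which acts as $T_k$ on $F_k$ if $k\in M$, and as zero otherwise. Fix a family $\mathcal A$ of $\mathfrak c$ infinite subsets of $\mathbb N$ with finite pairwise intersections. For $\mathcal D\subseteq\mathcal A$, let $J_{\mathcal D}$ be the closed ideal generated by $J^{\ell_p}$ and $\{T_N:N\in\mathcal D\}$.

Let $M\in\mathcal A\setminus\mathcal D$ and $S=R+\sum_{i=1}^mB_iT_{N_i}A_i$, where $R\in J^{\ell_p}$ and $N_i\in\mathcal D$. The set $M\setminus\bigcup_iN_i$ is infinite. For $k$ in this set, the compression of $S$ to $F_k$ is a sum as in the definition of independence, with $a$ not depending on~$k$. Hence $\norm{T_M-S}\ge c$. Thus $T_M\notin J_{\mathcal D}$, and the ideals $J_{\mathcal D}$ are distinct.
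\end{proof}

Our constructions use many copies of each summand. The following proposition supplies them.

\begin{proposition}\label{repetition}
Let $X=(\bigoplus E_n)_p$, where the $E_n$ are finite-dimensional. If $X$ is not $p$-rich, then $\ell_p(X)$ is isomorphic to a complemented subspace of~$X$.
\end{proposition}

\begin{proof}
Put $X_{>N}=(\bigoplus_{n>N}E_n)_p$. For a finite-dimensional space $E$, let $\cB_N(E)$ be the closure in $L(E)$ of the set of products $BA$ of contractions $A\colon E\to X_{>N}$ and $B\colon X_{>N}\to E$. These compact sets decrease with $N$. Let $\cB(E)$ be their intersection.

We claim that $\cB(E)$ is convex. Let $S_1,S_2\in\cB(E)$, let $t_1,t_2\ge0$ with $t_1+t_2=1$, and fix~$N$. Approximate $S_1$ by a product $B_1A_1$ of contractions through $(\bigoplus_{N<n\le N'}E_n)_p$ for some $N'$, and then $S_2$ by a product $B_2A_2$ of contractions through $X_{>N'}$. The operator $t_1B_1A_1+t_2B_2A_2$ is the product of the contractions
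$$
x\mapsto(t_1^{1/p}A_1x,\,t_2^{1/p}A_2x)\quad\text{and}\quad(y_1,y_2)\mapsto t_1^{1/q}B_1y_1+t_2^{1/q}B_2y_2 .
$$
So $t_1S_1+t_2S_2\in\cB_N(E)$, which proves the claim.

Each $X_{>N}$ contains a 1-complemented isometric copy of $\ell_p$. It follows that $\cB(E)$ is the unit ball of a norm $\kappa$ on $L(E)$ with $\kappa\le\gamma_p$ and $\kappa(RS)\le\norm R\kappa(S)$. By compactness, there is $N(E)$ with $\cB_{N(E)}(E)\subseteq2\cB(E)$.

Suppose that $\sup_n\kappa(\id_{E_n})=\infty$. Choose a subsequence $F_k=E_{n_k}$ such that $n_k>N(F_j)$ for $j<k$ and $\kappa(\id_{F_k})>k(g_k+2)$, where $g_k=\max\{1,\gamma_p(F_1),\dots,\gamma_p(F_{k-1})\}$. Let $T_k=\id_{F_k}$. Splitting off the summands with $j>k$, we get
$$
\kappa(B\widehat T_kA)\le(g_k+2)\norm A\norm B .
$$
On the other hand, $\norm{\id_{F_k}-S}<\frac12$ implies $\kappa(\id_{F_k})\le2\kappa(S)$. Hence $(T_k)$ is independent with $c=\frac12$, and $X$ is $p$-rich by Lemmas~\ref{complemented} and~\ref{counting}.

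Therefore $M=\sup_n\kappa(\id_{E_n})$ is finite. For all $n$ and $N$, the operator $\id_{E_n}$ is then within $\frac12$ of an operator which factors with constant $M$ through some $(\bigoplus_{N<j\le N'}E_j)_p$. So $\id_{E_n}$ itself factors through that space with constant $2M$. Using disjoint intervals $(N,N']$ for all the copies of all the $E_n$, we factor the identity of $\ell_p(X)$ through~$X$.
\end{proof}

An operator $T\colon F\to G$ between finite-dimensional spaces will be called \term{$(n,C)$-separating} if it satisfies the following local and global conditions.
\begin{itemize}
\item[(L)] For every subspace $H\subseteq F$ with $\dim H\le n$ there is $S\colon H\to G$ such that $\gamma_p(S)\le C$ and $\norm{T|_H-S}\le1/n$.
\item[(G)] $\norm{T-R}\ge1/C$ for every $R\colon F\to G$ with $\gamma_p(R)\le n$.
\end{itemize}
Note that (L) implies $\norm T\le C+1$. A class $\cE$ is \term{$p$-separating} if there is $C\ge1$ such that, for every $n$, some operator between members of $\cE$ is $(n,C)$-separating.

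\begin{proposition}\label{criterion}
If the class generated by $(E_n)$ is $p$-separating, then $X=(\bigoplus E_n)_p$ is $p$-rich.
\end{proposition}

\begin{proof}
If $T\colon F\to G$ is $(n,C)$-separating, then so is the operator $(x,y)\mapsto(0,Tx)$ on $F\oplus_pG$. Hence we can choose inductively $F_k\in\cE$ and $(n_k,C)$-separating operators $T_k\in L(F_k)$ such that $n_k\ge\dim F_j$ for $j<k$ and
$$
n_k\ge kg_k,\quad\text{where }g_k=\max\{C,\gamma_p(T_1),\dots,\gamma_p(T_{k-1})\}.
$$

Let $A$ be an operator from $F_k$ to the domain of $\widehat T_k$. For $j>k$, the $j$-th component of $A$ takes values in a subspace of $F_j$ of dimension at most $n_j$. Replace $T_j$ on this subspace by the operator given by~(L). This shows that $\widehat T_kA$ is within $\norm A/k$ of an operator whose $\gamma_p$-norm is at most $g_k\norm A$.

So, if $\sum\norm{A_i}\norm{B_i}\le a$ and $k\ge2aC$, then $\sum B_i\widehat T_kA_i$ is within $1/(2C)$ of an operator $R$ with $\gamma_p(R)\le ag_k\le n_k$. By~(G), $(T_k)$ is independent with $c=1/(2C)$. Thus $(\bigoplus F_k)_p$ is $p$-rich. This space is complemented in $\ell_p(X)$, so Proposition~\ref{repetition} and Lemma~\ref{complemented} complete the proof.
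\end{proof}

\section{Sampling operators}\label{sec-sampling}

Let $E$ be a finite lattice. Finite families $\bx=(x_\alpha)_{\alpha\in I}$ in $E$ and $\bff=(f_\alpha)_{\alpha\in I}$ in $E^*$ form a \term{system} if the sets $\supp x_\alpha\cup\supp f_\alpha$ are pairwise disjoint and
$$
\sum_\alpha\norm{x_\alpha}^p\le1,\qquad\sum_\alpha\norm{f_\alpha}^q\le1 .
$$
We put $\ip\bx\bff=\sum_\alpha\ip{x_\alpha}{f_\alpha}$. Given a finite probability space $(\Sigma,\nu)$, equip $\Sigma^I$ with the product measure and define
$$
U_\bx\colon L_p(\nu)\to L_p(\Sigma^I;E),\qquad(U_\bx a)(\omega)=\sum_{\alpha\in I}a(\omega_\alpha)x_\alpha .
$$
The operator $U_\bff\colon L_q(\nu)\to L_q(\Sigma^I;E^*)$ is defined in the same way. These are finite, vector-valued relatives of the Poisson embeddings used in~\cite{JMST}. By disjointness, $\norm{U_\bx a}$ depends only on $\abs a$ and increases with $\abs a$, and
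\begin{equation}\label{pairing}
\ip{U_\bx a}{U_\bff b}=\ip\bx\bff\int ab\,d\nu .
\end{equation}

\begin{lemma}\label{sparse}
We have $\norm{U_\bx}\le\abs I$. If $\nu(\supp a)\le2^{-p}/\abs I$, then $\norm{U_\bx a}\le3\norm a_p$. The same holds for $U_\bff$, with $q$ in place of~$p$.
\end{lemma}

\begin{proof}
The first estimate is the triangle inequality. Let $Z_\alpha(\omega)$ be the number of indices $\beta\ne\alpha$ with $a(\omega_\beta)\ne0$. By H\"older's inequality,
$$
\norm{(U_\bx a)(\omega)}^p\le\sum_\alpha\bigl(1+Z_\alpha(\omega)\bigr)^{p-1}\abs{a(\omega_\alpha)}^p\norm{x_\alpha}^p .
$$
It remains to integrate, noting that $Z_\alpha$ is independent of $\omega_\alpha$ and
$$
\E(1+Z_\alpha)^{p-1}\le\E\,2^{pZ_\alpha}\le\bigl(1+2^p\nu(\supp a)\bigr)^{\abs I}\le e .\qedhere
$$
\end{proof}

Thus $U_\bx$ may have a large norm, but it is well bounded on functions with small support. We will compose it with an operator whose values are close to such functions. A similar idea, with matrices having the restricted isometry property, appears in~\cite{FSZ1}.

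\begin{lemma}\label{local}
Let $Q\colon F\to L_p(\nu)$ be a contraction, and let $U\colon L_p(\nu)\to G$ satisfy $\norm{Ua}\le3\norm a_p$ whenever $\nu(\supp a)\le\sigma$. Suppose that for every $z\in F$ with $\norm z\le1$ there is $\Delta\subseteq\Sigma$ such that
$$
\nu(\Delta)\le\sigma/n\quad\text{and}\quad\norm{1_{\Sigma\setminus\Delta}Qz}_p\le\eta .
$$
If $n^2\eta\norm U\le1$, then $UQ$ satisfies \textup{(L)} with $C=3$.
\end{lemma}

\begin{proof}
Let $\dim H\le n$. Let $\Delta$ be the union of the sets which correspond to the vectors of an Auerbach basis of~$H$. Then $\nu(\Delta)\le\sigma$ and $\norm{1_{\Sigma\setminus\Delta}Qh}_p\le n\eta\norm h$ for $h\in H$. The operator $Sh=U(1_\Delta Qh)$ factors through $L_p(\Delta,\nu)$ with constant~$3$, and $\norm{UQ|_H-S}\le n\eta\norm U\le1/n$.
\end{proof}

\begin{theorem}\label{no-lower}
Let $1<p\le2$. If $\cE^*$ has no uniform lower $q$-estimate, then $\cE$ is $p$-separating.
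\end{theorem}

\begin{proof}
Fix $n$ and put $\beta=1/(8c_qn)$. There are $E\in\cE$ and disjoint $f_\alpha\in E^*$, $\alpha\in I$, with $\sum\norm{f_\alpha}^q=1$ and $\norm{\sum f_\alpha}\le\beta$. Choose $\bx$ so that $(\bx,\bff)$ is a system with $\ip\bx\bff=1$. Put $\sigma=2^{-q}/\abs I$, and note that $\sigma\le2^{-p}/\abs I$. Take $\theta>0$ so small that
$$
\theta\sigma^{-1/q}\le\tfrac14\quad\text{and}\quad n^3\abs I\theta\le\sigma .
$$

Using the hypothesis again, find $F\in\cE$ and non-zero disjoint $g_s\in F^*$, $s\in\Sigma$, with $\sum\norm{g_s}^q=1$ and $\norm{\sum g_s}\le\theta$. The operator $b\mapsto\sum b(s)g_s$ from $C(\Sigma)$ to $F^*$ has norm at most $\theta$ and $q$-summing norm at least~$1$. Let $u$ be its positive multiple with $\pi_q(u)=1$. By Pietsch's domination theorem \cite[Theorem~2.12]{DJT}, there is a probability $\nu$ on $\Sigma$ such that
\begin{equation}\label{pietsch}
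\norm{ub}\le\min\{\norm b_q,\ \theta\norm b_\infty\},
\end{equation}
where $\norm\cdot_q$ is the norm of $L_q(\nu)$. Every point has positive mass because $g_s\ne0$. Define $Q\colon F\to L_p(\nu)$ by $\int(Qz)b\,d\nu=\ip z{ub}$, and put
$$
T=U_\bx Q\colon F\to L_p(\Sigma^I;E).
$$
We show that $T$ is $(n,12)$-separating.

\emph{Condition} (L). Let $\norm z\le1$. By~\eqref{pietsch}, $\norm{Qz}_p\le1$ and $\norm{Qz}_1\le\theta$. Put $\eta=n\theta/\sigma$. The set $\Delta=\{\abs{Qz}>\eta\}$ has measure at most $\sigma/n$, and $n^2\eta\norm{U_\bx}\le1$. So Lemmas~\ref{sparse} and~\ref{local} apply.

\emph{Condition} (G). Since $\pi_q(u)=1$, there are finitely many functions $b'_j$ such that $\sum_j\abs{b'_j}^q\le1$ pointwise and $(\sum_j\norm{ub'_j}^q)^{1/q}\ge\frac34$. Let $b_j$ be the restriction of $b'_j$ to the set where $\abs{b'_j}>\sigma^{-1/q}\norm{b'_j}_q$. This set has measure at most $\sigma$, and $\norm{u(b'_j-b_j)}\le\frac14\norm{b'_j}_q$ by~\eqref{pietsch}. Hence $(\sum_j\norm{ub_j}^q)^{1/q}\ge\frac12$. Pick $z_j\in F$ with
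$$
\sum_j\norm{z_j}^p\le1\quad\text{and}\quad\sum_j\ip{z_j}{ub_j}\ge\tfrac12 .
$$
For random signs $\eps=(\eps_s)_{s\in\Sigma}$, let $M_\eps$ be the isometry of $F$ which multiplies the coordinates in $\supp g_s$ by $\eps_s$ and fixes the remaining ones. For $R\colon F\to L_p(\Sigma^I;E)$, put
$$
\Phi(R)=\E\sum_j\ip{RM_\eps z_j}{U_\bff(\eps b_j)} .
$$
By Lemma~\ref{sparse} and H\"older's inequality, $\abs{\Phi(R)}\le3\norm R$. By~\eqref{pairing},
$$
\Phi(T)=\E\sum_j\ip{M_\eps z_j}{u(\eps b_j)}=\sum_j\ip{z_j}{ub_j}\ge\tfrac12 .
$$

Let $R=BA$ be a factorization through $\ell_p$ with $\norm A\le1$, and put $h_s=B^*U_\bff1_{\{s\}}\in\ell_q$. The inequalities of H\"older and Khintchine give
$$
\abs{\Phi(R)}^q\le\sum_j\E\Bignorm{\sum_s\eps_sb_j(s)h_s}^q
\le(2c_q)^q\sum_{i=1}^\infty\sum_j\Bigl(\sum_sb_j(s)^2h_s(i)^2\Bigr)^{q/2}.
$$
Now $q\ge2$ and $\sum_j\abs{b_j(s)}^q\le1$. By the triangle inequality in $\ell_{q/2}$, the last double sum is at most
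$$
\sum_{i=1}^\infty\Bigl(\sum_sh_s(i)^2\Bigr)^{q/2}\le\E\Bignorm{\sum_s\eps_sh_s}^q=\E\norm{B^*U_\bff\eps}^q\le\beta^q\norm B^q .
$$
Thus $\abs{\Phi(R)}\le2c_q\beta\gamma_p(R)$. If $\gamma_p(R)\le n$, this is at most $\frac14$, and so $\norm{T-R}\ge\frac1{12}$.
\end{proof}

\section{Random restriction operators}\label{sec-restriction}

In this section and the next, we assume that all $E\in\cE$ satisfy
\begin{equation}\label{lower}
\norm{x+y}^p\ge\norm x^p+\norm y^p\quad\text{for disjoint }x,y\in E.
\end{equation}
By duality, this gives
\begin{equation}\label{upper}
\norm{f+g}^q\le\norm f^q+\norm g^q\quad\text{for disjoint }f,g\in E^*.
\end{equation}

Let $E\in\cE$ have the basis $(e_v)_{v\in V}$, and let $r\ge0$ be an integer. Let $\delta=(\delta_v)_{v\in V}$ be independent $\{0,1\}$-valued variables with mean $2^{-r}$ on a finite probability space~$\Omega$. For $x\in E$ and $f\in E^*$, define
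$$
D_rx=2^{r/p}\,\delta x\in L_p(\Omega;E),\qquad D_rf=2^{r/q}\,\delta f\in L_q(\Omega;E^*),
$$
where the products are taken coordinate-wise. Put $\norm x_{(r)}=\norm{D_rx}$ and $\norm f_{(r)}=\norm{D_rf}$. These are lattice norms in which $e_v$ and $e_v^*$ have norm one. For Euclidean $E$ and $p>2$ they give Rosenthal's finite-dimensional spaces, which were applied to ideals in~\cite{SZ}.

It follows from the definitions that
\begin{equation}\label{semigroup}
\ip{D_rx}{D_rf}=\ip xf,\quad\norm{D_rx}_{(s)}=\norm x_{(r+s)},\quad\norm{D_rf}_{(s)}=\norm f_{(r+s)} .
\end{equation}
For $r=1$ we have $\norm x_{(1)}^p=\E(\norm{\delta x}^p+\norm{x-\delta x}^p)\le\norm x^p$ by~\eqref{lower}. Together with~\eqref{semigroup}, this shows that $\norm x_{(r)}$ is non-increasing in~$r$. Likewise, \eqref{upper} shows that $\norm f_{(r)}$ is non-decreasing in~$r$. Define
$$
\lambda(m,r)=\sup\Bigl\{\Bignorm{\sum_{i=1}^mx_i}_{(r)}:\ E\in\cE,\ x_i\in E\text{ disjoint},\ \sum_{i=1}^m\norm{x_i}^p\le1\Bigr\}
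$$
and $\lambda(m)=\inf_r\lambda(m,r)$. Then
\begin{equation}\label{steps}
\lambda(1)=1\quad\text{and}\quad\lambda(m)\le\lambda(m+1)\le\lambda(m)+1 .
\end{equation}

\begin{theorem}\label{bounded}
If $\Lambda=\sup_m\lambda(m)<\infty$ and $\sup_{E\in\cE}\gamma_p(E)=\infty$, then $\cE$ is $p$-separating.
\end{theorem}

\begin{proof}
Fix $n$ and put $m=(2n^3)^n$. Choose $r$ with $\lambda(m,r)\le2\Lambda$, and then $E\in\cE$ with $\gamma_p(E)>2^{r+1}n$. We show that the contraction $D_r\colon E\to L_p(\Omega;E)$ is $(n,4\Lambda)$-separating.

\emph{Condition} (L). Let $(h_i)$ be an Auerbach basis of a subspace $H\subseteq E$ with $\dim H\le n$. Put $e=\sum\abs{h_i}$, so that $\norm e\le n$. Split $\supp e$ into at most $m$ sets, on each of which every ratio $h_i/e$ is within $n^{-3}$ of a constant. Let $W$ be the span of the restrictions of $e$ to these sets. Each $h_i$ is within $n^{-2}$ of a vector of $W$. Hence there is a linear map $P\colon H\to W$ with $\norm{Ph-h}\le\norm h/n$.

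The space $W$ has a basis of at most $m$ disjoint unit vectors $w_k$. By~\eqref{lower}, the corresponding coordinate map $W\to\ell_p^m$ is a contraction. The map from $\ell_p^m$ which sends the $k$-th unit vector to $D_rw_k$ has norm at most $\lambda(m,r)$. So $S=D_rP$ satisfies $\gamma_p(S)\le4\Lambda$ and $\norm{D_r|_H-S}\le1/n$.

\emph{Condition} (G). Suppose that $\norm{D_r-R}<\frac12$. Define $R_0\in L(E)$ by $\ip{R_0x}f=\ip{Rx}{D_rf}$. Since $\norm{D_rf}\le2^r\norm f$, we have $\gamma_p(R_0)\le2^r\gamma_p(R)$. The diagonal part $M$ of $R_0$ is the average of the conjugates of $R_0$ by all changes of signs. Therefore $\gamma_p(M)\le\gamma_p(R_0)$. The entries $\ip{Re_v}{D_re_v^*}$ of $M$ are within $\frac12$ of~$1$, so $\norm{M^{-1}}\le2$. It follows that $\gamma_p(E)\le2^{r+1}\gamma_p(R)$, and hence $\gamma_p(R)>n$.
\end{proof}

\begin{corollary}\label{ell-one}
The spaces $(\bigoplus\ell_1^n)_p$ and $(\bigoplus\ell_\infty^n)_p$ are $p$-rich for every $1<p<\infty$.
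\end{corollary}

\begin{proof}
The class generated by $(\ell_1^n)$ satisfies~\eqref{lower}, and $\gamma_p(\ell_1^n)\to\infty$ because $\ell_p$ has non-trivial type. By~\eqref{ros1},
$$
\norm x_{(r)}\le c_p\bigl(\norm x_{\ell_p}+2^{-r/q}\norm x\bigr)
$$
for $x\in\ell_1^n$, where $\norm x_{\ell_p}$ is the $\ell_p$-norm of the coordinates. This inequality passes to $\ell_p$-sums. Since $\norm x_{\ell_p}\le\norm x$, it gives $\lambda(m,r)\le c_p(1+2^{-r/q}m)$, so that $\lambda(m)\le c_p$. Apply Theorem~\ref{bounded} and Proposition~\ref{criterion}. The statement for $\ell_\infty^n$ follows by duality.
\end{proof}

\section{The case of unbounded $\lambda(m)$}\label{sec-unbounded}

The constants $\lambda(m)$ need not be bounded. For example, they are unbounded for the lattices $\ell_2^n(\ell_p^n)$ if $p>2$. In this section we assume, in addition to~\eqref{lower}, that \emph{the $K$-convexity constants of the members of $\cE^*$ are bounded}. Let $K$ be the constant which Theorem~\ref{pisier} provides for all of them.

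\begin{lemma}\label{duality}
Let $E\in\cE$ and $f\in E^*$. If $\abs{\ip xf}\le\norm x_{(r)}$ for all $x\in E$, then $\norm f_{(r)}\le K$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, there is $g=(g_v)\in L_q(\Omega;E^*)$ with $\norm g\le1$ and $\ip xf=\ip{D_rx}g$ for all~$x$. We may take $g$ to be a function of $\delta$. In coordinates, $f_v=2^{r/p}\E(\delta_vg_v)$.

Introduce random signs $(\eps_v)$ independent of $\delta$, and put $\tilde g=(\eps_v\delta_vg_v)_v$. Then $\norm{\tilde g}\le1$ in the $E^*$-valued $L_q$-space over all the pairs $(\eps_v,\delta_v)$. This space belongs to~$\cE^*$. Let $P_v$ be the projection on it which integrates out $(\eps_v,\delta_v)$. The operator of Theorem~\ref{pisier} sends $\tilde g$ to
$$
\sum_v\bigl(\E(\tilde g\,|\,\eps_v,\delta_v)-\E\tilde g\bigr)=\bigl(\eps_v\delta_v2^r\E(\delta_vg_v)\bigr)_v=\bigl(\eps_v2^{r/q}\delta_vf_v\bigr)_v .
$$
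The norm of the last function is $\norm f_{(r)}$.
\end{proof}

The next lemma turns the extremal vectors for $\lambda(m)$ into a system. Two of its features will matter: the same number $\lambda(m)$ controls both (ii) and (iii), and the size of the system is polynomial in $1/\tau$.

\begin{lemma}\label{system}
For every $m\in\mathbb N$ and $0<\tau<1$, some member of $\cE$ carries a system $(\bx,\bff)$, indexed by a set $I$ with $\abs I\le2m^2/\tau$, such that
\begin{itemize}
\item[(i)] $\ip\bx\bff\ge1/(4K)$;
\item[(ii)] $\norm{\sum_\alpha x_\alpha}\le2\lambda(m)$;
\item[(iii)] for every finite probability space $(\Sigma,\nu)$ and every $\Delta\subseteq\Sigma$,
$$
\norm{U_\bff1_\Delta}\le\frac2{\lambda(m)}\max\{\nu(\Delta),\tau\}^{1/q}.
$$
\end{itemize}
\end{lemma}

\begin{proof}
Write $\lambda=\lambda(m)$. Choose integers $r_0$ and $s$ with $\lambda(m,r_0)\le2\lambda$ and $m/\tau\le2^s<2m/\tau$, and put $r=2r_0+s$. Since $\lambda(m,r)\ge\lambda$, there are $E\in\cE$, a partition $V_1,\dots,V_m$ of its coordinates, and vectors $y_i$ supported in $V_i$, such that $\sum\norm{y_i}^p\le1$ and $y=\sum y_i$ satisfies $\norm y_{(r)}\ge\lambda/2$. Pick $g\in E^*$ with $\ip yg\ge\lambda/2$ and $\abs{\ip xg}\le\norm x_{(r)}$ for all~$x$. Then $\norm g_{(r)}\le K$ by Lemma~\ref{duality}.

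Let $g_i$ be the restriction of $g$ to~$V_i$. If $w_i$ is supported in $V_i$ for each $i$, then \eqref{semigroup} gives
$$
\Bigl\lvert\sum_i\ip{w_i}{g_i}\Bigr\rvert\le\Bignorm{\sum_iw_i}_{(r)}=\Bignorm{\sum_iD_{r_0+s}w_i}_{(r_0)}\le2\lambda\Bigl(\sum_i\norm{w_i}_{(r_0+s)}^p\Bigr)^{1/p}.
$$
So the norms of the $g_i$ as functionals on $(E,\norm\cdot_{(r_0+s)})$ have $\ell_q$-sum at most $2\lambda$. By Lemma~\ref{duality}, $(\sum_i\norm{g_i}_{(r_0+s)}^q)^{1/q}\le2K\lambda$.

Put $y_i'=D_{r_0}y_i$ and $g_i'=D_{r_0}g_i/(2K\lambda)$, and let $y'$ and $g'$ be the respective sums. These belong to a space $E'\in\cE$ and to its dual. The sets $\supp y'_i\cup\supp g'_i$ are disjoint, and
\begin{gather}
\sum_i\norm{y'_i}_{(s)}^p\le1,\qquad\sum_i\norm{g'_i}_{(s)}^q\le1,\label{pieces}\\
\ip{y'}{g'}\ge\frac1{4K},\qquad\norm{y'}\le2\lambda,\qquad\norm{g'}_{(j)}\le\frac1{2\lambda}\quad(0\le j\le s).\label{totals}
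\end{gather}

Colour the coordinates of $E'$ independently and uniformly with $2^s$ colours, and let $\Theta$ be the probability space of all colourings. Let $I=\{1,\dots,m\}\times\{1,\dots,2^s\}$. For $(i,k)\in I$, let $x_{i,k}\in L_p(\Theta;E')$ and $f_{i,k}\in L_q(\Theta;E'^*)$ be the restrictions of $y'_i$ and $g'_i$ to the coordinates of colour~$k$. Then
$$
\norm{x_{i,k}}^p=2^{-s}\norm{y'_i}_{(s)}^p\quad\text{and}\quad\norm{f_{i,k}}^q=2^{-s}\norm{g'_i}_{(s)}^q .
$$
By~\eqref{pieces}, $(\bx,\bff)$ is a system. The sums $\sum x_\alpha$ and $\sum f_\alpha$ are the constant functions $y'$ and $g'$, so (i) and (ii) follow from~\eqref{totals}.

To prove (iii), for $A\subseteq I$ put $\rho(A)=2^{-s}\max_i\abs{\{k:(i,k)\in A\}}$. If $A$ is not empty, there is $0\le j\le s$ with $\rho(A)\le2^{-j}<2\rho(A)$. The function $\sum_{\alpha\in A}f_\alpha$ is a random restriction of $g'$ in which the coordinates are kept independently, each with probability at most $2^{-j}$. Therefore
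$$
\Bignorm{\sum_{\alpha\in A}f_\alpha}^q\le2^{-j}\norm{g'}_{(j)}^q\le2\rho(A)(2\lambda)^{-q}.
$$
Now $\norm{U_\bff1_\Delta}^q$ is the expectation of the left-hand side when each index is put into $A$ independently with probability $t=\nu(\Delta)$. In that case $\rho(A)$ is the maximum of $m$ variables with mean $t$ and variance at most $2^{-s}t$. Hence
$$
\E\rho(A)\le t+(m2^{-s}t)^{1/2}\le t+(\tau t)^{1/2}\le2\max\{t,\tau\},
$$
and (iii) follows.
\end{proof}

\begin{theorem}\label{unbounded}
If $p>2$ and $\lambda(m)\to\infty$, then $\cE$ is $p$-separating.
\end{theorem}

\begin{proof}
Put $c=(4K)^{-2}$ and fix~$n$. Choose $m$ such that $\lambda=\lambda(m)\ge40c_pn/c$. For $0<\tau<1$, put
$$
\sigma=\frac{\tau}{2^{p+1}m^2},\qquad l=\lceil\log_2(n/\sigma)\rceil,\qquad\Gamma=36n^2\lambda l^2 .
$$
As $\tau\to0$, the number $\Gamma$ grows like $\log^2(1/\tau)$. Since $p>2$, we can fix $\tau$ with $(\Gamma+1)\tau^{1/2}\le\tau^{1/p}$. By~\eqref{steps}, there is $m'$ such that $\lambda'=\lambda(m')$ lies in $[\Gamma,\Gamma+1]$. Thus
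\begin{equation}\label{window}
\lambda'\ge36n^2\lambda l^2\quad\text{and}\quad\lambda'\tau^{1/2}\le\tau^{1/p}.
\end{equation}

Apply Lemma~\ref{system} twice. Let $(\bx,\bff)$, indexed by $I$, be the system for $m$ and $\tau$. Let $(\by,\bg)$, indexed by $I'$, be the system for $m'$ and $\tau'=\sigma/n$. Note that $\sigma\le2^{-p}/\abs I$. Take $N\ge2^p\abs{I'}$, and let $\nu$ be the uniform probability on $\Sigma=\{1,\dots,N\}$. By~\eqref{upper}, $U_\bff$ and $U_\bg$ are contractions. Put
$$
Q=U_\bg^*\quad\text{and}\quad T=U_\bx Q .
$$
Then $T$ acts between members of~$\cE$. We show that it is $(n,6/c)$-separating.

\emph{Condition} (L). First we estimate $\norm{U_\bx}$. Split $I$ at random into $2^j$ parts, placing the indices independently and uniformly. By~\eqref{lower} and Lemma~\ref{system}(ii), the $p$-th power of the norm of the sum of the $x_\alpha$ over one part has expectation at most $2^{-j}(2\lambda)^p$. It follows that
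$$
\norm{U_\bx1_\Delta}\le2\lambda\,2^{-j/p}\quad\text{whenever }\nu(\Delta)\le2^{-j}.
$$
Let $\norm a_p\le1$ and $\Delta_j=\{\abs a>2^{j/p}\}$. Then $\nu(\Delta_j)\le2^{-j}$ and
$$
\abs a\le1+\sum_{j=0}^{l-1}2^{(j+1)/p}1_{\Delta_j}+\abs a1_{\Delta_l}.
$$
Since $2^{-l}\le\sigma$, Lemma~\ref{sparse} applies to the last term. We obtain
\begin{equation}\label{logbound}
\norm{U_\bx}\le2\lambda+4\lambda l+3\le9\lambda l .
\end{equation}

Next, let $\norm z\le1$ and $h=Qz$. Let $h_1^*\ge\dots\ge h_N^*$ be the rearrangement of $\abs h$. If $k>\tau'N$ and $\Delta$ consists of $k$ points at which $\abs h$ is largest, then Lemma~\ref{system}(iii) gives
$$
\frac kN\,h_k^*\le\int_\Delta\abs h\,d\nu=\ip z{U_\bg(1_\Delta\sign h)}\le\frac2{\lambda'}\Bigl(\frac kN\Bigr)^{1/q}.
$$
Consequently,
$$
\frac1N\sum_{k>\tau'N}(h_k^*)^p\le\Bigl(\frac2{\lambda'}\Bigr)^p\sum_{\tau'N<k\le N}\frac1k\le\Bigl(\frac2{\lambda'}\Bigr)^p\Bigl(1+\ln\frac1{\tau'}\Bigr)\le\Bigl(\frac{4l}{\lambda'}\Bigr)^p .
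$$
So, outside a set of measure at most $\sigma/n$, the function $Qz$ has norm at most $\eta=4l/\lambda'$. By \eqref{window} and~\eqref{logbound}, $n^2\eta\norm{U_\bx}\le1$. Hence Lemma~\ref{local} gives~(L).

\emph{Condition} (G). For $s\in\Sigma$, put $z_s=U_\by1_{\{s\}}$ and $\varphi_s=U_\bff1_{\{s\}}$. Then $\norm{z_s}\le3N^{-1/p}$ by Lemma~\ref{sparse}, and $\norm{\varphi_s}\le N^{-1/q}$. So the functional
$$
\Phi(R)=\sum_s\ip{Rz_s}{\varphi_s}
$$
satisfies $\abs{\Phi(R)}\le3\norm R$. By~\eqref{pairing}, $Qz_s=\ip\by\bg1_{\{s\}}$, and therefore $\Phi(T)=\ip\by\bg\ip\bx\bff\ge c$.

Let $R=BA$ be a factorization through $\ell_p$ with $\norm A\le1$. Let $\xi_s=\eps_s\delta_s$ be as in~\eqref{ros2}, with $t=\tau$. Since $\E\xi_s^2=\tau$ and the $\xi_s$ are orthogonal,
\begin{equation}\label{test}
\tau\,\Phi(R)=\E\Bigl\langle B\sum_s\xi_sAz_s,\ U_\bff\xi\Bigr\rangle .
\end{equation}
By Lemma~\ref{system}(ii) for $\by$,
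$$
\Bignorm{\Bigl(\sum_s\abs{Az_s}^2\Bigr)^{1/2}}_{\ell_p}\le\bigl(\E\norm{AU_\by\eps}^p\bigr)^{1/p}\le2\lambda' .
$$
Also, $\sum_s\norm{Az_s}^p\le3^p$. Applying \eqref{ros2} in each coordinate of $\ell_p$, and then~\eqref{window}, we get
$$
\Bigl(\E\Bignorm{\sum_s\xi_sAz_s}^p\Bigr)^{1/p}\le c_p\bigl(3\tau^{1/p}+2\lambda'\tau^{1/2}\bigr)\le5c_p\tau^{1/p}.
$$
On the other hand, $\E\,\nu(\supp\xi)=\tau$, so Lemma~\ref{system}(iii) for $\bff$ gives
$$
\bigl(\E\norm{U_\bff\xi}^q\bigr)^{1/q}\le\frac2\lambda(2\tau)^{1/q}\le\frac4\lambda\,\tau^{1/q}.
$$
By \eqref{test} and H\"older's inequality, $\abs{\Phi(R)}\le20c_p\gamma_p(R)/\lambda$. If $\gamma_p(R)\le n$, this is at most $c/2$, and so $\norm{T-R}\ge c/6$.
\end{proof}

\section{The number of closed ideals}\label{sec-main}

We first collect some known facts about Banach lattices, with an indication of their proofs.

\begin{lemma}\label{facts}
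Let $Y$ be a separable Banach lattice.
\begin{itemize}
\item[(i)] If $Y$ is not superreflexive, then either the identities of all $\ell_1^n$ or the identities of all $\ell_\infty^n$ factor through $Y$ with constant~$2$.
\item[(ii)] If $Y$ is superreflexive, then it has a 1-unconditional basis or contains a complemented copy of~$\ell_2$.
\item[(iii)] Suppose that $Y$ has an infinite 1-unconditional basis, and that $\gamma_p(E)$ is bounded over the spans $E$ of finite subsets of the basis. Then either $Y$ is isomorphic to $\ell_p$, or $p\ne2$ and $Y$ contains a complemented copy of~$\ell_2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \cite[Theorems 1.f.1, 1.f.7, and 1.f.12]{LT2}, $Y$ contains, for every $n$, disjoint unit vectors $x_1,\dots,x_n$ which are almost isometrically equivalent to the basis of $\ell_1^n$, or the same holds for $\ell_\infty^n$. In the second case, use the injectivity of $\ell_\infty^n$. In the first case, we may take $x_i\ge0$ and find a positive functional $f$ of norm one with $f(x_i)\ge\frac12$. The components $f_i$ of $f$ in the carriers of the $x_i$ in $Y^*$ are disjoint. Hence $y\mapsto(f_i(y)/f(x_i))_i$ is an operator into $\ell_1^n$ of norm at most $2$, and it sends $(x_i)$ to the unit vector basis.

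(ii) The norm of $Y$ is order continuous. If $Y$ is atomic, its atoms form a 1-unconditional basis. Otherwise, a band of $Y$ is a K\"othe function space over an atomless probability space \cite[Theorem~1.b.14]{LT2}. This band and its dual are $s$-convex for some $1<s<2$. A non-zero positive functional on the $s$-concavification is given by a density. It follows that, on some set $\Delta$ of positive measure, $Y|_\Delta\subseteq L_s(\Delta)$ continuously. Repeating the argument for the dual and shrinking $\Delta$, we get $L_{s'}(\Delta)\subseteq Y|_\Delta\subseteq L_s(\Delta)$, where $s'$ is conjugate to~$s$. The Rademacher projection is bounded from $L_s(\Delta)$ to $L_{s'}(\Delta)$, so it projects $Y|_\Delta$ onto a copy of~$\ell_2$.

(iii) Passing to an ultraproduct, we factor the canonical map $Y\to Y^{**}$ through an $L_p$-space. So $Y$ is reflexive and isomorphic to a complemented subspace of $L_p[0,1]$. The case $p=2$ is clear, and by duality we may assume that $p>2$. Then every copy of $\ell_2$ in $L_p$ is complemented~\cite{KP}, and an infinite-dimensional complemented subspace of $L_p$ which contains no copy of $\ell_2$ is isomorphic to $\ell_p$~\cite{JO}.
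\end{proof}

\begin{proof}[Proof of Theorem A]
Let $X=(\bigoplus E_n)_p$, and let $\cE$ be the class generated by $(E_n)$. By hypothesis, $\sup_n\gamma_p(E_n)=\infty$. We have to show that $X$ is $p$-rich. Passing to the dual if necessary, we assume that $p\ge2$.

If $\cE$ has no uniform lower $p$-estimate, then $\cE^*$ is $q$-separating by Theorem~\ref{no-lower}. By Proposition~\ref{criterion}, $X^*$ is $q$-rich, and we are done. So assume that $\cE$ has a uniform lower $p$-estimate.

If $p=2$, then $\cE^*$ cannot have a uniform lower $2$-estimate as well, since the bases of the $E_n$ would then be uniformly equivalent to orthonormal bases. So Theorem~\ref{no-lower} and Proposition~\ref{criterion} apply to~$\cE$.

Let $p>2$. Renorm each $E_n$ by $\sup(\sum\norm{x_i}^p)^{1/p}$, where the supremum is taken over all decompositions of a vector into disjoint parts~$x_i$. The new norms are uniformly equivalent to the old ones, so we may assume that \eqref{lower} holds. By Proposition~\ref{repetition}, we may also assume that $Z=\ell_p(X)$ is isomorphic to a complemented subspace of~$X$.

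Suppose that $Z$ is not superreflexive. Since $Z$ is isometric to $\ell_p(Z)$, Lemma~\ref{facts}(i) shows that it contains a complemented copy of $(\bigoplus\ell_1^n)_p$ or of $(\bigoplus\ell_\infty^n)_p$. Then $X$ is $p$-rich by Corollary~\ref{ell-one}.

Suppose that $Z$ is superreflexive. The members of $\cE^*$ embed isometrically into $Z^*$, so their $K$-convexity constants are bounded. Hence $\cE$ is $p$-separating, by Theorem~\ref{bounded} if $\lambda(m)$ is bounded and by Theorem~\ref{unbounded} if it is not. Proposition~\ref{criterion} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that $L(X)$ has fewer than $\twoc$ closed ideals. By Lemma~\ref{complemented}, the same is true for every complemented subspace of~$X$. Since $X$ contains a complemented copy of $\ell_p$, it is isomorphic to $X\oplus\ell_p$. For $p\ne2$, the algebra $L(\ell_2\oplus\ell_p)$ has $\twoc$ closed ideals~\cite{FSZ2}. So, if $p\ne2$, then $X$ contains no complemented copy of~$\ell_2$.

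By Lemma~\ref{facts}(i) and Corollary~\ref{ell-one}, all but finitely many $X_n$ are superreflexive. In view of Lemma~\ref{facts}(ii), after discarding finitely many summands we may assume, under either hypothesis, that every $X_n$ has a 1-unconditional basis.

Let $g_n\in[1,\infty]$ be the supremum of $\gamma_p(E)$ over the spans $E$ of finite subsets of the basis of~$X_n$. If $\limsup g_n=\infty$, we can choose such spans $E_n\subseteq X_n$ with $\sup\gamma_p(E_n)=\infty$. The complemented subspace $(\bigoplus E_n)_p$ is then $p$-rich by Theorem~A, a contradiction. Hence $\sup_{n\ge n_0}g_n<\infty$ for some $n_0$. By Lemma~\ref{facts}(iii), $(\bigoplus_{n\ge n_0}X_n)_p$ is isomorphic to~$\ell_p$.
\end{proof}

In the following corollaries, $X$ is infinite-dimensional. The first one is Theorem~B with equal summands.

\begin{corollary}\label{pelcz}
Let $X$ be isomorphic to $\ell_p(X)$. Suppose that $X$ has an unconditional basis, or that $p\ne2$ and $X$ is a separable Banach lattice. Then either $X$ is isomorphic to $\ell_p$ or $L(X)$ has exactly $\twoc$ closed ideals.
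\end{corollary}

\begin{corollary}\label{sub-lp}
Let $X$ have an unconditional basis and be isomorphic to a subspace or a quotient of an $\ell_p$-sum of finite-dimensional spaces, for instance of $\ell_p$ itself. Then either $X$ is isomorphic to $\ell_p$ or $L(X)$ has exactly $\twoc$ closed ideals.
\end{corollary}

\begin{proof}
By duality, it suffices to consider subspaces. Renorm $X$ so that its basis is 1-unconditional. By the theorem of Johnson and Zippin~\cite{JZ}, the basis can be split into finite intervals whose spans $E_n$ satisfy $X\simeq(\bigoplus E_n)_p$. Apply Theorem~A.
\end{proof}

\begin{corollary}\label{sub-Lp}
Let $2\le p<\infty$, and let $X$ be a subspace of $L_p[0,1]$ with an unconditional basis. Then either $X$ is isomorphic to $\ell_2$ or to $\ell_p$, or $L(X)$ has exactly $\twoc$ closed ideals.
\end{corollary}

\begin{proof}
Suppose that $X$ is not isomorphic to $\ell_2$, so that $p>2$. If $X$ contains a copy of $\ell_2$, then by~\cite{KP} it contains a complemented copy of $\ell_2\oplus\ell_p$, and \cite{FSZ2} applies. Otherwise, $X$ embeds into $\ell_p$ by~\cite{JO}, and Corollary~\ref{sub-lp} applies.
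\end{proof}

We now return to the spaces studied in~\cite{KPSTT}. Let $1=w_1\ge w_2\ge\cdots$ tend to zero, with $s_n=w_1+\dots+w_n\to\infty$. The norm of $d_{w,p}$ is $(\sum w_nx_n^{*p})^{1/p}$, where $x^*$ is the non-increasing rearrangement of~$\abs x$. By \cite[Theorem~5.3]{KPSTT}, the operators which fix no copy of $d_{w,p}$ form the largest proper ideal $\mathcal{SS}_{d_{w,p}}$. Wallis~\cite{W2} showed that it differs from $\overline{J^{\ell_p}}\vee\mathcal{SS}$, the closed ideal generated by $J^{\ell_p}$ and $\mathcal{SS}$. We apply Theorem~A to a variant of the subspace he used.

\begin{corollary}\label{lorentz}
For every weight $w$ and every $1<p<\infty$, there are exactly $\twoc$ closed ideals of $L(d_{w,p})$ between $\overline{J^{\ell_p}}\vee\mathcal{SS}$ and $\mathcal{SS}_{d_{w,p}}$.
\end{corollary}

\begin{proof}
The space $d_{w,p}$ is not isomorphic to $\ell_p$, while each of its infinite-dimensional subspaces contains $\ell_p$ \cite[Section~4.e]{LT1}. By Lemma~\ref{facts}(iii), $\gamma_p([e_1,\dots,e_N])\to\infty$.

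We define spaces $E_n$ with successive supports. Let $k_n$ be the number of coordinates used by $E_1,\dots,E_{n-1}$, and choose $l_n$ with $s_{l_n}\ge2k_n$. Let $E_n$ be spanned by the indicators of the next $N_n$ intervals of length~$l_n$. It is $l_n$-isomorphic to $[e_1,\dots,e_{N_n}]$, so we can choose $N_n$ with $\gamma_p(E_n)\ge n$. If $x\in E_1+\dots+E_{n-1}$ and $y\in E_n$, then $s_{l_n}\norm y_\infty^p\le\norm y^p$, and hence
$$
\norm x^p+\norm y^p\ge\norm{x+y}^p\ge\norm x^p+\norm y^p-k_n\norm y_\infty^p\ge\norm x^p+\tfrac12\norm y^p .
$$
Thus the closed span $Z$ of the $E_n$ is isomorphic to $(\bigoplus E_n)_p$, and it is $p$-rich by Theorem~A. It is complemented by the averaging projection \cite[Proposition~3.a.4]{LT1}.

Strictly singular operators on $Z$ are compact, so they belong to every closed ideal $J$ of $L(Z)$ which contains $J^{\ell_p}$. The corresponding ideals $\widetilde J$ of Lemma~\ref{complemented} therefore contain $\overline{J^{\ell_p}}\vee\mathcal{SS}$. All but one of them are proper, and so lie in $\mathcal{SS}_{d_{w,p}}$.
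\end{proof}

The range of $p$ in Theorem~A cannot be enlarged: by \cite{LLR} and~\cite{LSZ}, the $c_0$-sum and the $\ell_1$-sum of the spaces $\ell_2^n$ have exactly two non-trivial closed operator ideals. We do not know whether, apart from $c_0$ and $\ell_1$, these are the only exceptions among sums of finite lattices. The lattice structure was used in an essential way in Sections \ref{sec-restriction} and~\ref{sec-unbounded}, which leaves the following problem open.

\begin{question}
Does Theorem~A hold for arbitrary finite-dimensional summands?
\end{question}

\begin{thebibliography}{99}

\bibitem{AH} S.~A. Argyros and R.~G. Haydon, \emph{A hereditarily indecomposable $\mathcal L_\infty$-space that solves the scalar-plus-compact problem}, Acta Math. 206 (2011), 1--54.

\bibitem{Arh} C.~Arhancet, \emph{On analyticity of semigroups on Bochner spaces and on vector-valued noncommutative $L^p$-spaces}, arXiv:1807.00875.

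\bibitem{BKL} K.~Beanland, T.~Kania, and N.~J. Laustsen, \emph{Closed ideals of operators on the Tsirelson and Schreier spaces}, J. Funct. Anal. 279 (2020); arXiv:1907.10645.

\bibitem{Calk} J.~W. Calkin, \emph{Two-sided ideals and congruences in the ring of bounded operators in Hilbert space}, Ann. of Math. 42 (1941), 839--873.

\bibitem{DJT} J.~Diestel, H.~Jarchow, and A.~Tonge, \emph{Absolutely summing operators}, Cambridge University Press, 1995.

\bibitem{FSZ1} D.~Freeman, Th.~Schlumprecht, and A.~Zs\'ak, \emph{Closed ideals of operators between the classical sequence spaces}, Bull. London Math. Soc. 49 (2017); arXiv:1612.01153.

\bibitem{FSZ2} D.~Freeman, Th.~Schlumprecht, and A.~Zs\'ak, \emph{Banach spaces for which the space of operators has $2^{\mathfrak c}$ closed ideals}, Forum Math. Sigma 9 (2021); arXiv:2006.15415.

\bibitem{GMF} I.~C. Gohberg, A.~S. Markus, and I.~A. Feldman, \emph{Normally solvable operators and ideals associated with them}, Amer. Math. Soc. Transl. 61 (1967), 63--84.

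\bibitem{JMST} W.~B. Johnson, B.~Maurey, G.~Schechtman, and L.~Tzafriri, \emph{Symmetric structures in Banach spaces}, Mem. Amer. Math. Soc. 217 (1979).

\bibitem{JO} W.~B. Johnson and E.~Odell, \emph{Subspaces of $L_p$ which embed into $l_p$}, Compositio Math. 28 (1974), 37--49.

\bibitem{JPS} W.~B. Johnson, G.~Pisier, and G.~Schechtman, \emph{Ideals in $L(L_1)$}, Math. Ann. 376 (2020), 693--705.

\bibitem{JS} W.~B. Johnson and G.~Schechtman, \emph{The number of closed ideals in $L(L_p)$}, Acta Math. 227 (2021), 103--113.

\bibitem{JZ} W.~B. Johnson and M.~Zippin, \emph{On subspaces of quotients of $(\sum G_n)_{l_p}$ and $(\sum G_n)_{c_0}$}, Israel J. Math. 13 (1972), 311--316.

\bibitem{KP} M.~I. Kadec and A.~Pe\l czy\'nski, \emph{Bases, lacunary sequences and complemented subspaces in the spaces $L_p$}, Studia Math. 21 (1962), 161--176.

\bibitem{KPSTT} A.~Kami\'nska, A.~I. Popov, E.~Spinu, A.~Tcaciuc, and V.~G. Troitsky, \emph{Norm closed operator ideals in Lorentz sequence spaces}, J. Math. Anal. Appl. 389 (2012), 247--260.

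\bibitem{LLR} N.~J. Laustsen, R.~J. Loy, and C.~J. Read, \emph{The lattice of closed ideals in the Banach algebra of operators on certain Banach spaces}, J. Funct. Anal. 214 (2004), 106--131.

\bibitem{LSZ} N.~J. Laustsen, Th.~Schlumprecht, and A.~Zs\'ak, \emph{The lattice of closed ideals in the Banach algebra of operators on a certain dual Banach space}, J. Operator Theory 56 (2006), 391--402.

\bibitem{LT1} J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach spaces I}, Springer, 1977.

\bibitem{LT2} J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach spaces II}, Springer, 1979.

\bibitem{MP} A.~Manoussakis and A.~Pelczar-Barwacz, \emph{Small operator ideals on the Schlumprecht and Schreier spaces}, arXiv:2008.12362.

\bibitem{Pis} G.~Pisier, \emph{Holomorphic semi-groups and the geometry of Banach spaces}, Ann. of Math. 115 (1982), 375--392.

\bibitem{Ros} H.~P. Rosenthal, \emph{On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables}, Israel J. Math. 8 (1970), 273--303.

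\bibitem{SZ} Th.~Schlumprecht and A.~Zs\'ak, \emph{The algebra of bounded linear operators on $\ell_p\oplus\ell_q$ has infinitely many closed ideals}, J. Reine Angew. Math. 735 (2018), 225--247.

\bibitem{W1} B.~Wallis, \emph{Closed ideals of operators acting on some families of sequence spaces}, arXiv:1806.00382.

\bibitem{W2} B.~Wallis, \emph{A new complemented subspace for the Lorentz sequence spaces, with an application to its lattice of closed ideals}, arXiv:2012.08935.

\end{thebibliography}

\end{document}
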